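\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\begin{document}

\title{Dynamical fidelity of remote entanglement in nearly linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the creation of an entangled state of the end qubits of an Ising
chain of $L$ spins placed in a magnetic field gradient. Known protocols lose
fidelity in proportion to $L$, and need a time of order
$L^{3/2}\varepsilon^{-1/2}$ to keep the error below $\varepsilon$. We give a
protocol of fewer than $3L$ frequency-swept pulses in which a domain wall
carries the qubit. With all near-resonant, non-resonant and many-spin
transitions included, we prove that it reaches the error $1/L$ in a time
$O(L\ln L\ln\ln L)$, at fixed gradient, coupling and peak Rabi frequency. For
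almost every ratio of the gradient to the coupling, the same holds for any
inverse power of $L$. No protocol of bounded amplitude can be faster than
linear in $L$. The result needs no tuning of the Rabi frequency to special
values. It survives static errors in all parameters of the chain, once one
amplitude and one phase are calibrated.
\end{abstract}
\maketitle

\section{Introduction}

A register of coupled qubits makes errors even when it is perfectly isolated
from its environment. The field that drives one qubit also acts on the others,
and the coupling needed for quantum logic often cannot be switched off. These
dynamical errors accumulate during a computation, so they limit the size of a
useful register.

A standard setting for this problem is the Ising spin quantum computer
\cite{model}. It is a chain of $L$ spins with coupling $J$, whose Larmor
frequencies differ by $a$ from one site to the next. Berman, Borgonovi,
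Celardo, Izrailev and Kamenev \cite{source} studied a sequence of $2L-2$
rectangular pulses, of Rabi frequency $\Omega$, that entangles the two end
spins. They found a linear loss of the dynamical fidelity,
$1-F\simeq L\Omega^2/4J^2$. At special values of $\Omega$ (the $2\pi k$
condition) this term vanishes, and a weaker linear loss due to non-resonant
transitions remains. They noted that these values are very sensitive to
variations of the parameters, and left that problem open.

Later work reduced the coefficient of the linear law. A generalized $2\pi k$
method removes all near-resonant transitions \cite{method,qft}, and a tuned
gradient halves the non-resonant error \cite{minim}. With dipolar coupling the
error is again linear in $L$ \cite{dipole}. In these schemes each pulse leaves
an error of order $\Omega^2/a^2$. Since the protocol lasts for
$T\sim L/\Omega$, the fidelity $F=1-\varepsilon$ costs
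\beq
T\sim \frac{L^{3/2}}{a\sqrt{\varepsilon}} .
\label{old}
\eeq

Related results are known for other kinds of control. Exact transfer in linear
time is possible with instantaneous global pulses \cite{ft}, but such pulses
must be stronger than the whole frequency spread $aL$. Transport by
conditional flips \cite{ostmann}, by domain walls \cite{lee,michel} and by a
qubit stored between two domains \cite{cesa} relies on the limit of strong
coupling. The corrections estimated in Refs.~\cite{michel,werner} are power
laws. Adiabatic transport in a moving wall or trap \cite{flying,gong} uses
local control of couplings or fields. General adiabatic theorems give
exponential accuracy \cite{nenciu,joye,lidar}. However, they require a gap,
and the many-body time estimate of Ref.~\cite{lidar} grows with the norm of
$\dot H$, which here is proportional to $L$.

In this paper we keep the chain, the single global field, the initial state
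and the target state of Ref.~\cite{source}, and change the pulses. For almost
every $a/J\ge20$ and long chains, we replace Eq.~(\ref{old}) by the rigorous
bound
\beq
T=O\left[(L+\Lambda^4)\,\Lambda\ln\Lambda\right],\qquad
\Lambda\sim\ln(L/\varepsilon).
\label{new}
\eeq
For every $a/J\ge20$ it holds with $\Lambda^4/\sqrt\varepsilon$ in place of
$\Lambda^4$. The main idea is that, in the rotating frame, the gradient
confines a domain wall to the resonant spin. If both branches of the
superposition are low-lying states of this wall, they are protected by gaps
that do not depend on $L$.

Section II describes the model and the pulses. In Section III we show that
wall states have no many-spin resonances. In Section IV we develop a
perturbation theory that is uniform in $L$, give the protocol, derive its
fidelity, and show that its duration is optimal up to logarithms. Section V
contains the conclusions.

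\section{Spin model and pulses}

The Hamiltonian of the chain is
\beq
{\cal H}=-\sum_{j=0}^{L-1}\omega_jI^z_j-2J\sum_{j=0}^{L-2}I^z_jI^z_{j+1}
-\frac{f(t)}2\sum_{j=0}^{L-1}
\left(e^{-i\phi(t)}I^-_j+e^{i\phi(t)}I^+_j\right),
\eeq
where $\omega_j=\omega_0+aj$. The field has the instantaneous Rabi frequency
$f(t)$, with $|f|\le\Omega$, and the frequency $\nu=\dot\phi$. We assume
$L\ge5$, and take the selective excitation regime to mean
\beq
0<\Omega\le J/8,\qquad a\ge20J .
\label{regime}
\eeq
This includes the values $a=100$, $J=1$, $\Omega=0.118$ used in
Ref.~\cite{source}.

We allow static imperfections. The true Larmor frequencies are
$\omega_j+\delta\omega_j$, the true couplings are $J_j=J+\delta J_j$, and spin
$j$ sees the amplitude $f_j=r_jf$. We assume $|r_j-1|\le1/20$ throughout, and
put $\eta_j=|\delta\omega_j|+|\delta J_{j-1}|+|\delta J_j|$. Terms that refer
to missing spins or bonds are omitted.

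Let $X_j,Y_j,Z_j$ be the Pauli matrices and $n_j=(1-Z_j)/2$. In the frame
rotating with the field, up to a scalar,
\beq
H=\sum_j\xi_jn_j+\sum_jJ_j\frac{1-Z_jZ_{j+1}}2-\frac12\sum_jf_jX_j,
\qquad \xi_j=\omega_j+\delta\omega_j-\nu .
\label{H}
\eeq
Basis states are written as $\ket x=\ket{x_0x_1\dots x_{L-1}}$ with $x_j=0,1$.
The change of frame alters only their phases.

A pulse is labeled by a site $k$, an offset $\mu$ and a width $w\le\Omega$.
Here $\mu=0,\pm2$ for an interior spin and $\mu=\pm1$ for an end spin. We use
the hyperbolic secant pulse \cite{sech} with a stretched argument,
\beq
f=\frac{w}{\cosh u},\qquad \nu=\omega_k+\mu J+w\tanh u,\qquad
u=\sinh s,\qquad s=\frac t\sigma,\qquad \sigma=\frac{C_0\Lambda}{w}.
\label{pulse}
\eeq
It is cut off at $s=\pm s_*$, where $\sinh s_*=3\Lambda$. The integer
$\Lambda\ge3$ sets the accuracy, and $C_0$ is an absolute integer constant
fixed in Section IV~A. We also define the length $\ell=80C_0\Lambda$. The
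letter $C$ denotes absolute constants, which may change from line to line. The
duration of a pulse is
\beq
2\sigma s_*\le C\Lambda\ln\Lambda/w .
\label{dur}
\eeq
Such a pulse can be approximated arbitrarily well by a train of rectangular
ones with the same total duration.

\section{Absence of many-spin resonances for wall states}

We first examine the levels of the perfect chain at $f=0$ and
$\nu=\omega_k+\mu J$. Call a spin {\it misplaced} if it is $0$ and lies to the
left of $k$, or if it is $1$ and lies to the right of $k$. Let $D(y)$ be the
sum of $|j-k|$ over the misplaced spins of a state $y$. Let $W(y)$ be its
number of domain walls and $N(y)$ its number of ones. Up to a constant, its
energy is
\beq
E(y)=aD(y)+Jq(y),\qquad q=W-\mu N .
\eeq
Any single flip changes $q$ by at most $4$. A flip of spin $k$ leaves $D$
fixed and changes $q$ by $\pm(Z_{k-1}+Z_{k+1}-\mu)$, which is even. We call
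$x$ {\it resonant} if this number is zero. The intended result $x'$ of the
pulse is $x$ with spin $k$ flipped if $x$ is resonant, and $x$ otherwise.

The states used in Ref.~\cite{source} lie deep inside this spectrum. For
example, $\ket{0\dots0}$ has $D=k(k+1)/2$. They also meet exact degeneracies.
That protocol, read from spin $0$, applies the pulse $k=3$, $\mu=0$ to
$\ket{101000\dots}$, and the state $\ket{110010\dots}$ then has the same
energy for all $a$ and $J$.

We use different states. Call $x$ a {\it wall state} for the pulse if no
interior spin is misplaced, or if exactly one is, in one of the patterns
\beq
\begin{array}{lll}
{\rm (a)}& \mu>0,\quad & x_{k-2}x_{k-1}x_kx_{k+1}=1000,\\
{\rm (b)}& \mu=-2,\quad & x_{k-1}x_kx_{k+1}x_{k+2}=1010 .
\end{array}
\label{pat}
\eeq
In (a) the last digit is absent if $k=L-1$. Both patterns are resonant. The
end spins may be misplaced, since they have to store the entangled pair.

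To treat the wall and the ends separately, we introduce an auxiliary
Hamiltonian $H_A$. It is (\ref{H}) with $f_j=0$ for all $j$ outside a set $A$.
It connects $x$ only to the states $y$ that agree with $x$ outside $A$. Put
$x^A=x'$ if $k\in A$, and $x^A=x$ otherwise. Let $d(y)$ be the least number of
flips that leads from $x$ or $x^A$ to $y$. We say that $x$ is
{\it $\gamma$-isolated in $A$} if all these states obey
\beq
|E(y)-E(x)|\ge\gamma\,d(y).
\label{iso}
\eeq
Below, $\Delta$ denotes the difference between $y$ and $x$, and $h\ge d(y)$ is
the number of spins in which they differ. By (\ref{regime}),
\beq
h\le4|\Delta D|\quad\Longrightarrow\quad
|\Delta E|\ge(a/4-4J)h\ge Jh .
\label{far}
\eeq
We need three cases for a wall state $x$.

{\it (i) The wall.} Let $A$ contain all spins except the misplaced end spins,
and let $D_A$ be its contribution to $D$. Then $D_A(x)\le1$. The states $x$
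and $y$ can differ only at $k$ and at spins misplaced in one of them. Hence
$h\le1+D_A(x)+D_A(y)\le3+|\Delta D|$, and (\ref{far}) applies whenever
$\Delta D\ne0$.

Let $\Delta D=0$ and $y\ne x$. If only spin $k$ differs, then either $d(y)=0$
or $|\Delta E|\ge2J$. Otherwise $x$ has one of the patterns (\ref{pat}), and
the misplaced spin has moved to the other side of $k$. In that case $k$ is
interior and $d(y)=2$.

In pattern (a), $y$ is reached from $x$ by flips $0\to1$, starting with spin
$k-1$. This first flip lowers $q$ by $2$, and no flip $0\to1$ can raise $q$
when $\mu=2$. In pattern (b), the same argument applies to flips $1\to0$ made
from $x'=\dots1110\dots$, starting with spin $k+1$. In both patterns
$|\Delta E|\ge2J$. Therefore $x$ is $J$-isolated in $A$.

{\it (ii) A distant end.} Let $p$ be a misplaced end spin with
$\rho=|k-p|\ge6\ell$, and let $A=\{j:|j-p|\le2\ell\}$. In the state $x$, the
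only misplaced spin of $A$ is $p$. Suppose that $y\ne x$ has $m$ misplaced
spins in $A$. Their distances from $k$ are distinct and lie between $2\rho/3$
and $\rho$. If $m\le1$, then $h\le2$ and $|\Delta D|\ge1$. If $m\ge2$, then
$h\le m+1$ and $\Delta D\ge(2m/3-1)\rho\ge m$. By (\ref{far}), $x$ is
$J$-isolated in $A$.

{\it (iii) A nearby end.} Take the same $A$, but with $\rho<6\ell$. In this
case only, we assume that $L>6\ell$ and that, for some $0<\kappa\le1$,
\beq
|ma+nJ|\ge\frac{\kappa J}{n^2}\qquad
\mbox{for all integers $m$ and all odd $n$.}
\label{dio}
\eeq
This holds with $\kappa=1$ when $a/J$ is an even integer, such as $100$. It
also holds, with some $\kappa$, for almost every $a/J\ge20$. Indeed, a
violation requires $1\le|m|\le|n|$ and confines $a/J$ to an interval of length
$2\kappa/(|m|n^2)$. These lengths add up to at most $C\kappa$.

States with $y_p=x_p$ are covered by (i). For the others we use the parity of
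$W$, which is known to protect the edge spins of Ising chains \cite{else}.
Since $L>6\ell$, the spin $k$ is interior, so $\mu$ is even, and the other end
lies outside $A$. The parity of $W$ is that of $y_0+y_{L-1}$. Thus $\Delta q$
is odd, with $|\Delta q|\le4h\le12\ell$. Since $d(y)\le3\ell$, the state $x$
is $\gamma$-isolated in $A$ with
\beq
\gamma=\frac{\kappa J}{432\,\ell^3}.
\label{gam}
\eeq

\section{Fidelity of the quantum protocol}

Starting from $\ket{0\dots0}$, we wish to create the state
\beq
\ket{\psi^i}=\frac1{\sqrt2}\left(\ket{00\dots00}+\ket{10\dots01}\right).
\eeq
As in Ref.~\cite{source}, the dynamical fidelity is
$F=|\langle\psi^i|\psi^r\rangle|^2$, where $\ket{\psi^r}$ is the result of the
exact evolution.

\subsection{Perturbation theory for an isolated state}

Let $x$ be $\gamma$-isolated in $A$, with $\gamma\le J$, and suppose that
\beq
w\le\gamma/8,\qquad \eta_k\le w/20,\qquad
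\eta_j\le\gamma/160\quad(j\in A).
\label{hyp}
\eeq
Let $U_A$ be the evolution generated by $H_A$ during the pulse. We shall show
that, for some phase $\varphi$,
\beq
\left\|U_A\ket x-e^{i\varphi}\ket{x^A}\right\|\le Ce^{-\Lambda},
\label{one}
\eeq
whatever the size of $A$. We work in the space of the states that agree with
$x$ outside $A$, and regard $d(y)$ as a diagonal operator $\hat d$.

{\it Tilted frame.} Write $f=w\sin\vartheta$ and $\tanh u=-\cos\vartheta$, so
that $\vartheta$ runs from $0$ to $\pi$ as $s$ runs over the real line. The
drive has a norm of order $w|A|$ and is not a small perturbation. We therefore
align each non-resonant spin with its effective field, using
\beq
R=\prod_je^{-i\theta_jY_j/2},\qquad \theta_j=\arctan(f_j/\xi_j)
\quad(j\in A,\ j\ne k),
\eeq
and $\theta_j=0$ for the other spins. By (\ref{regime}) and (\ref{hyp}), the
tilted spins have $|\xi_j|\ge a|j-k|-2.2J\ge0.89\,a|j-k|$. Hence
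\beq
|\theta_j|\le\frac{1.2\,w\sin\vartheta}{a|j-k|},\qquad
\Theta\equiv\Big(\sum_j\theta_j^2\Big)^{1/2}\le\frac{2.2\,w\sin\vartheta}a .
\label{theta}
\eeq
Up to a real scalar, $R^{-1}H_AR$ equals
\beq
K(\vartheta)=K_*+B,\qquad K_*=\tilde E-\tfrac12f_kX_k,\qquad
B=-\tfrac12\sum_jJ_j\left(R^{-1}Z_jZ_{j+1}R-Z_jZ_{j+1}\right).
\eeq
The term with $X_k$ is absent if $k\notin A$. The operator $\tilde E$ is the
diagonal part of (\ref{H}) with $\xi_j$ replaced by $\xi_j/\cos\theta_j$. We
measure it from the mean of its values on $x$ and $x^A$.

The replacement shifts $\xi_j$ by at most $f_j^2/(2|\xi_j|)\le w/250$. One
flip thus changes $\tilde E-E$ by at most $w+w/250+\eta_j\le0.132\gamma$.
Together with (\ref{iso}), this gives
\beq
|\tilde E(y)|\ge\gamma d-0.132\gamma\left(d+\tfrac12\right)\ge6wd
\qquad\mbox{for } d=d(y)\ge1 .
\label{diag}
\eeq

To bound $B$, consider any sum $O=\sum_{j\ne k}O_j$, where $O_j$ flips spin
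$j$ with matrix elements of modulus at most $c_j$. Each such flip changes $d$
by $\pm1$, and from a state at level $d$ at most $d$ of them lead down. By the
Cauchy--Schwarz inequality, the block of $O$ from level $d$ to level $d-1$ has
a norm of at most $(d\sum c_j^2)^{1/2}$. Taking adjoints gives the same bound
for the block from $d-1$ to $d$. Different levels are orthogonal, so
\beq
\|O\psi\|\le2\Big(\sum_jc_j^2\Big)^{1/2}\|(\hat d+1)\psi\| .
\label{flip}
\eeq
The part of $B$ linear in the angles is
$\frac12\sum_j\theta_jX_j(J_{j-1}Z_{j-1}+J_jZ_{j+1})$. It has this form with
$c_j=1.01J|\theta_j|$. The Taylor remainder for one bond has a norm of at most
$J_j(|\theta_j|+|\theta_{j+1}|)^2/4$, and these remainders add up to at most
$1.01J\Theta^2$. Therefore
\beq
\|B\psi\|\le1.01J(2\Theta+\Theta^2)\|(\hat d+1)\psi\|
\le0.23\,w\,\|(\hat d+1)\psi\| .
\label{B}
\eeq
Only the convergent sum of $|j-k|^{-2}$ enters, which is why $L$ drops out.

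{\it The gap.} We next choose a circle $\Gamma$ in the complex energy plane on
which
\beq
\|(K_*-z)\psi\|\ge0.45\,w\,\|(\hat d+1)\psi\| .
\label{Kstar}
\eeq
If $x^A=x$, take $|z|=w$. Then $|\tilde E(y)-z|\ge w(d+1)$ for all $y$, by
(\ref{diag}). The term with $X_k$ has a norm of at most $0.525w$, so
(\ref{Kstar}) follows.

If $x^A\ne x$, then $K_*$ leaves invariant the plane spanned by these two
states, and acts there as
\beq
-\tfrac12\left[(w\cos\vartheta+\eta)Z_k+r_kw\sin\vartheta\,X_k\right],
\qquad|\eta|\le\eta_k .
\label{block}
\eeq
Its eigenvalues are $\pm\lambda$, with $0.45w\le\lambda\le0.55w$. Of the two
circles $|z\pm w/2|=w/2$, take the one that encloses the energy of $x$ at
$\vartheta=0$. It stays at least $0.45w$ away from both eigenvalues. On the
orthogonal complement, (\ref{diag}) gives
$\|(K_*-z)\psi\|\ge4w\|\hat d\psi\|$ for $|z|\le w$. This again proves
(\ref{Kstar}).

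By (\ref{B}), the full operator $K$ obeys (\ref{Kstar}) with $0.22$ in place
of $0.45$. The operators $K(0)$ and $K(\pi)$ are diagonal. Their spectral
projectors for the interior of $\Gamma$ are, respectively,
\beq
\Pi_{\rm in}=\ket x\langle x|,\qquad \Pi_{\rm out}=\ket{x^A}\langle x^A| .
\eeq

{\it Complex times.} The evolution ${\cal U}$ in the tilted frame obeys
\beq
i\,\partial_s{\cal U}=\sigma{\cal K}\,{\cal U},\qquad
{\cal K}(s)=K(\vartheta(s))-\frac1{2\sigma}\sum_j(\partial_s\theta_j)Y_j .
\label{calK}
\eeq
For $|{\rm Im}\,\vartheta|\le1$ the above lower bound on $|\xi_j|$ still
holds, and the angles are analytic, with $|\theta_j|\le2w/(a|j-k|)$. The same
estimates, with larger constants, give
$\|[K(\vartheta)-K(0)](\hat d+1)^{-1}\|\le Cw$. In the strip
$|{\rm Im}\,\vartheta|\le1/2$, Cauchy's inequality then gives
\beq
\left\|[K(\vartheta_1)-K(\vartheta_2)](\hat d+1)^{-1}\right\|
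\le Cw|\vartheta_1-\vartheta_2|,\qquad
|\partial_\vartheta\theta_j|\le\frac{Cw}{a|j-k|}.
\label{lip}
\eeq
By (\ref{flip}), the last term of (\ref{calK}), multiplied by
$(\hat d+1)^{-1}$, has a norm of at most $Cw|\partial_s\vartheta|/C_0$. None
of these constants $C$ depends on $C_0$.

For our pulse, $\partial_s\vartheta=\cosh s/\cosh u$. If $s=s_1+is_2$ with
$|s_2|\le1/2$, then
\beq
|\cosh u|^2\ge1+({\rm Re}\,u)^2-({\rm Im}\,u)^2
\ge\cosh^2s_1\cos2s_2\ge\tfrac12|\cosh s|^2 .
\eeq
So $\vartheta(s)$ is analytic there, and $|\partial_s\vartheta|\le\sqrt2$. Fix
a small absolute constant $\beta\le1/4$ and take $C_0$ large. For
$|s_2|\le\beta$, the operator
$[{\cal K}(s)-K(\vartheta(s_1))](\hat d+1)^{-1}$ then has a norm of at most
$0.02w$. Consequently,
\beq
\left\|(\hat d+1)({\cal K}(s)-z)^{-1}\right\|\le5/w,
\qquad z\in\Gamma,\quad|{\rm Im}\,s|\le\beta .
\label{res}
\eeq
The projector $\Pi_0(s)=(2\pi i)^{-1}\oint_\Gamma(z-{\cal K})^{-1}dz$ is
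analytic in this strip, and its norm is at most $5$.

In the parts of the strip with $|s_1|\ge s_*-\beta$ we have
$|{\rm Re}\,u|\ge2\Lambda$. Both $|\partial_s\vartheta|$ and the distance of
$\vartheta$ from its limit are then at most $Ce^{-\Lambda}$. The resolvent
identity, with (\ref{lip}) and (\ref{res}), shows that $\Pi_0$ is there within
$Ce^{-\Lambda}$ of $\Pi_{\rm in}$ for $s_1<0$, and of $\Pi_{\rm out}$ for
$s_1>0$.

{\it Iteration.} We now use the superadiabatic iteration of Joye and Pfister
\cite{joye}. We repeat the argument to show that only (\ref{res}) enters its
constants. Put $Q_{-1}=0$ and $Q_m=i[\partial_s\Pi_m,\Pi_m]$. Let $\Pi_{m+1}$
be the spectral projector of ${\cal K}-Q_m/\sigma$ for the interior of
$\Gamma$.

Fix a real $s$. Let $\|\cdot\|_m$ be the supremum of the norm on the disk with
center $s$ and radius $\beta-m/g$, where $g=(2\Lambda+1)/\beta$ and
$0\le m\le2\Lambda+1$. By Cauchy's inequality, a derivative costs a factor $g$
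on passing from one disk to the next. Put $\delta_m=\|\Pi_m-\Pi_{m-1}\|_m$,
where $\Pi_{-1}$ is the constant matrix $\Pi_0(s)$. Since
$g/(w\sigma)\le3/(\beta C_0)$, we can fix $C_0$ so large that also
$4000g/(w\sigma)\le1/e$.

If $\|\Pi_m\|_m\le10$, then $\|Q_m\|_{m+1}/\sigma\le200g/\sigma\le w/10$. The
next resolvent is then bounded by $10/w$, and so $\|\Pi_{m+1}\|_{m+1}\le10$.
Thus all these bounds hold by induction. The definition of $Q_m$ and the
resolvent identity give
\beq
\|Q_m-Q_{m-1}\|_{m+1}\le40g\,\delta_m,\qquad
\delta_{m+1}\le w\Big(\frac{10}w\Big)^2\frac{40g\,\delta_m}\sigma
\le\frac{\delta_m}e .
\label{contr}
\eeq
Take $m=2\Lambda$. The projector $\Pi_m$ commutes with
${\cal K}-Q_{m-1}/\sigma$, and $\Pi_m^2=\Pi_m$ implies
$\partial_s\Pi_m=-i[Q_m,\Pi_m]$. Hence
\beq
\partial_s\left({\cal U}^\dagger\Pi_m{\cal U}\right)
=i\,{\cal U}^\dagger[Q_{m-1}-Q_m,\Pi_m]\,{\cal U}.
\eeq
By (\ref{contr}), the right-hand side has a norm of at most
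$C\Lambda e^{-2\Lambda}$. We integrate it over an interval of length
$2s_*\le C\ln\Lambda$. At the two ends $\delta_0\le Ce^{-\Lambda}$, so
(\ref{contr}) gives $\|\Pi_m-\Pi_0\|\le Ce^{-\Lambda}$ there. For the whole
pulse we obtain
\beq
\left\|{\cal U}\,\Pi_{\rm in}\,{\cal U}^\dagger-\Pi_{\rm out}\right\|
\le Ce^{-\Lambda}.
\label{proj}
\eeq
Finally, at the ends of the pulse $R^{\pm1}$ moves any basis state by at most
$\Theta/2\le Ce^{-\Lambda}$. This proves (\ref{one}).

\subsection{Quantum protocol}

Let $P_k^+$, $P_k^-$ and $P_k^0$ denote the pulses at site $k$ with $\mu>0$,
$\mu<0$ and $\mu=0$. They are meant to flip spin $k$ when its neighbors are,
respectively, all $0$, all $1$, or different. We follow the two states
$\ket{b0\dots0}$ with $b=0,1$.

First, $P_1^+$ gives $\ket{b\bar b0\dots0}$, where $\bar b=1-b$. Then, for
$k=1,\dots,L-2$, we apply $P^+_{k+1}$ followed by $P^-_k$. The pair with $k=1$
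acts as $100\to101\to111$ and leaves $010$ unchanged, so it gives
$\ket{b1b0\dots0}$. Each later pair acts on the spins $k-1,k,k+1$ as
\beq
100\to101\to111,\qquad 110\to110\to110 .
\label{step}
\eeq
The qubit between the two domains thus advances by one site and is inverted.
If $L$ is even, we add the pulse $P^-_{L-1}$. For either parity the result is
$\ket{b1\dots1b}$.

The interior is then erased from right to left by the sequence
\beq
P^-_{L-2},\quad P^0_{L-2},\ P^0_{L-3},\ \dots,\ P^0_1,\quad P^+_1 .
\eeq
Of the two pulses at site $L-2$, exactly one is resonant for each $b$, and the
same is true at site $1$. Altogether, at most $3L-2$ pulses give
\beq
\ket{b0\dots00}\to\ket{b0\dots0b}.
\label{copy}
\eeq
Every pulse acts on a wall state. Indeed, an interior spin is misplaced only
in the step $100\to101\to111$. There the first pulse meets pattern (a). The
second meets pattern (b), unless the misplaced spin is the end spin.

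A site at a distance less than $6\ell$ from either end is addressed with a
reduced width $w_e\le\Omega$. There are at most $48\ell$ such {\it end
pulses}. All other pulses have the full width $\Omega$. Writing $w_j$ for the
width used at site $j$, we allow the imperfections
\beq
|r_j-1|\le1/20,\qquad \eta_j\le w_j/20 .
\label{tol}
\eeq

It remains to prepare the initial superposition. We apply $P_0^+$ to
$\ket{0\dots0}$, with $f$ multiplied by a factor $\zeta\in[0,1]$. No spin is
misplaced, so case (i) applies with $A$ equal to the whole chain. For every
$\zeta$, the eigenvalues of (\ref{block}) have a modulus of at most $0.55w$.
Hence (\ref{Kstar}) holds on the circle $|z|=w$, and the other estimates use
only upper bounds on the amplitude. With this circle, both projectors in
(\ref{proj}) project on the plane spanned by $\ket{00\dots0}$ and
$\ket{10\dots0}$. The final state thus lies within $Ce^{-\Lambda}$ of that
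plane.

The difference of the two populations is continuous in $\zeta$. It equals $1$
at $\zeta=0$, and by (\ref{one}) it is negative at $\zeta=1$ once $\Lambda$
exceeds an absolute constant. We choose $\zeta$ so that it vanishes.

\subsection{Dynamical errors of a single pulse}

The true evolution $U$ drives all spins. We compare it with $U_A$ by a bound
of the Lieb--Robinson type \cite{lr}. Suppose that $A$ contains all spins
within a distance $l$ of the site $j$, and let $\Phi=\int\max_n|f_n|\,dt$.

Pass to the interaction picture with respect to the diagonal part of $H$,
which leaves $Z_j$ unchanged. Say that an operator is centered at $n$ if it
acts on the spins $n-1,n,n+1$ and commutes with $Z_{n\pm1}$. The drive on spin
$n$ becomes an operator $v_n(t)$ centered at $n$, of norm $|f_n|/2$. Operators
whose centers are at least two sites apart commute.

Let $\epsilon_m(t)$ be the supremum of $\|U^\dagger OU-U_A^\dagger OU_A\|$
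over operators $O$ of unit norm centered within a distance $m$ of $j$. If $O$
is centered at $n$, then $U^\dagger OU$ evolves by commutation with the
Hermitian operator $U^\dagger(v_{n-1}+v_n+v_{n+1})U$. For $m<l$ the same holds
with $U_A$ in place of $U$. Comparing the two equations, we get
\beq
\epsilon_m(t)\le3\int^t\max_n|f_n|\,\epsilon_{m+1}\,dt',\qquad\epsilon_l\le2 .
\eeq
Iteration gives
\beq
\left\|U^\dagger Z_jU-U_A^\dagger Z_jU_A\right\|\le\frac{2(3\Phi)^l}{l!}
\le2e^{-l}\qquad\mbox{if } l\ge23\Phi .
\label{LR}
\eeq
For the pulse (\ref{pulse}), $\Phi\le1.05\pi w\sigma\le3.3C_0\Lambda$, so we
may take $l=\ell$.

Now let $x$ be a wall state, and choose a set $A$ separately for each site
$j$. If $j$ is within a distance $\ell$ of a misplaced end spin, take the set
of case (ii) or (iii). Otherwise take the set of case (i). In either case $A$
contains all spins within a distance $\ell$ of $j$, and $x^A_j=x'_j$.
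Equations (\ref{one}) and (\ref{LR}) give
\beq
\left\|(n_j-x'_j)U\ket x\right\|\le Ce^{-\Lambda}.
\eeq
The square of the left-hand side is the probability that spin $j$ is wrong.
Summing over $j$, we find $1-|\langle x'|U|x\rangle|^2\le CLe^{-2\Lambda}$,
and therefore
\beq
\left\|U\ket x-e^{i\varphi}\ket{x'}\right\|\le C\sqrt L\,e^{-\Lambda}.
\label{full}
\eeq
Away from the ends only cases (i) and (ii) occur, and (\ref{hyp}) follows from
(\ref{regime}) and (\ref{tol}). There (\ref{full}) holds for every
$a/J\ge20$. For the end pulses it holds under the assumptions of case (iii),
provided that $w_e\le\gamma/8$ with $\gamma$ from (\ref{gam}).

Without those assumptions, we treat the end pulses by a first-order
Schrieffer--Wolff transformation \cite{sw}. Write $H=H_s+H_1$, where $H_s$ is
the diagonal part at $\nu=\omega_k+\mu J$. Then $H_1$ is a sum of one-spin
terms, each of norm at most $2w$. Let $V=-\frac12\sum_{j\ne k}f_jX_j$, so that
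$H-V=H_{\{k\}}$. A flip of spin $j\ne k$ changes $H_s$ by at least
$3a|j-k|/4$. Dividing the matrix elements of $V$ by these energy differences
gives an anti-Hermitian operator $S=\sum_jS_j$ with
\beq
[S,H_s]=-V,\qquad \sum_j\|S_j\|\le C\,\frac{f(t)}a\,\ln L .
\eeq
Each $S_j$ acts on at most three spins, so
\beq
\left\|e^SHe^{-S}-H_{\{k\}}\right\|\le\|[S,H_1]\|+\tfrac12\|[S,V]\|
\le Cw\,\frac{f(t)}a\,\ln L .
\eeq
We integrate this using $\int f\,dt\le C\Lambda$. Since $S$ is proportional to
$f$, its boundary values and $\int\|\dot S\|dt$ add at most $C(w/a)\ln L$.
Thus $\|U-U_{\{k\}}\|\le C\Lambda(w/a)\ln L$. Every basis state is
$J$-isolated in $\{k\}$, so (\ref{one}) applies to $U_{\{k\}}$. For any end
pulse we obtain
\beq
\left\|U\ket x-e^{i\varphi}\ket{x'}\right\|
\le Ce^{-\Lambda}+C\Lambda\,\frac{w_e}a\,\ln L .
\label{weak}
\eeq

\subsection{Fidelity as a function of the number of qubits}

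By unitarity, the errors in norm of successive pulses at most add. Up to the
sum of these errors, the final state is an equal-weight superposition of
$\ket{0\dots0}$ and $\ket{10\dots01}$. Adding a constant $\phi_0$ to $\phi(t)$
conjugates the whole evolution by $\exp(i\phi_0\sum_jI_j^z)$. This multiplies
the relative amplitude of the two states by $e^{-2i\phi_0}$, so one choice of
$\phi_0$ removes their relative phase. The quantity $1-F$ is then at most the
square of the summed error.

Under the assumptions of case (iii), with $w_e\le\gamma/8$, Eq.~(\ref{full})
gives
\beq
1-F\le CL^3e^{-2\Lambda}.
\label{F1}
\eeq
In general, (\ref{full}) and (\ref{weak}) give
\beq
1-F\le CL^3e^{-2\Lambda}+C\left(\frac{w_e\Lambda^2\ln L}a\right)^2 .
\label{F2}
\eeq
For $0<\varepsilon<1$ and a sufficiently large absolute constant $C_1$, put
\beq
\Lambda=\left\lceil\ln\frac{C_1L^2}\varepsilon\right\rceil,\qquad
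w_e=\min\left(\Omega,\ \frac G{C_1\Lambda^3}\right).
\label{choice}
\eeq
With $G=a\sqrt\varepsilon$, the right-hand side of (\ref{F2}) is below
$\varepsilon$. With $G=\kappa J$, we have $w_e\le\gamma/8$, and the right-hand
side of (\ref{F1}) is below $\varepsilon$. Adding the durations (\ref{dur}),
we arrive at the main result.

{\it Let $a\ge20J$, $0<\Omega\le J/8$, $L\ge5$ and $0<\varepsilon<1$. For
every chain whose imperfections obey (\ref{tol}), there are values of $\zeta$
and $\phi_0$ for which the protocol with the parameters (\ref{choice}) has}
\beq
F\ge1-\varepsilon,\qquad
T\le C\Lambda\ln\Lambda\left(\frac L\Omega+\frac{\Lambda^4}G\right).
\label{main}
\eeq
{\it One may always take $G=a\sqrt\varepsilon$. If (\ref{dio}) holds and
$L>480C_0\Lambda$, one may take $G=\kappa J$ instead.}

Let us fix $a$, $J$ and $\Omega$, and let $L$ grow. For every ratio $a/J\ge20$
the error $\varepsilon=1/L$ costs $T=O(L\ln L\ln\ln L)$, while (\ref{old})
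gives $T\sim L^2$. For almost every ratio, and for $a/J=100$, the same order
of time gives $\varepsilon=L^{-n}$ for any fixed $n$. Here (\ref{old}) gives
$T\sim L^{(3+n)/2}$.

The result also addresses the stability problem raised in Ref.~\cite{source}.
Each spin may see an amplitude that is wrong by $5\%$. Away from the ends,
each transition frequency may be wrong by $\Omega/20$. Neither tolerance
depends on $L$ or $\varepsilon$. Only the $O(\Lambda)$ spins near the ends
need the finer frequency tolerance $w_e/20$. The map (\ref{copy}) holds, up to
the phases of the two branches, without any knowledge of the imperfections.
The two numbers $\zeta$ and $\phi_0$ do depend on them, and must be calibrated
for the given chain.

\subsection{Optimal duration}

To see how much faster any protocol could be, we apply the correlation
argument of Ref.~\cite{bhv}. Take a perfect chain with $L\ge10$, an arbitrary
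phase $\phi(t)$, and any amplitude with $|f(t)|\le\Omega$. The derivation of
(\ref{LR}) applies to the whole protocol, with $\Phi\le\Omega T$.

Put $l=\lfloor L/2\rfloor-2\ge3$, and suppose that $23\Omega T\le l$. The
evolved operators $Z_0$ and $Z_{L-1}$ are then within $2e^{-l}$ of operators
of unit norm that act on the first and on the last $l+2$ spins. These two
groups are disjoint, and the initial state is a product. Hence
\beq
\langle Z_0Z_{L-1}\rangle-\langle Z_0\rangle\langle Z_{L-1}\rangle
\le8e^{-l}<0.4 .
\eeq
If $F\ge0.99$, each of these averages is within $2\sqrt{1-F}\le0.2$ of its
ideal value, and the left-hand side is at least $0.76$. Therefore $F\ge0.99$
requires
\beq
T>\frac{L-5}{46\,\Omega}.
\eeq
For long chains at fixed $\varepsilon\le0.01$, the duration (\ref{main}) is
thus optimal up to a factor $O(\ln L\ln\ln L)$.

\section{Conclusions}

We have shown that the linear loss of dynamical fidelity in the Ising spin
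quantum computer can be removed at a nearly logarithmic cost in time. A qubit
carried by a domain wall occupies levels whose separation from the rest of the
spectrum does not shrink with the length of the chain. Frequency-swept pulses
then suppress near-resonant and non-resonant transitions together. The end
qubits can be entangled with vanishing error in a time $O(L\ln L\ln\ln L)$,
close to the linear lower bound, and the protocol tolerates static errors of
the parameters.

These results concern the scaling with $L$ and $\varepsilon$ for an isolated
chain with nearest-neighbor coupling. The constants in the proof are large,
and we make no claim that the protocol outperforms the $2\pi k$ method on
short chains. It remains open whether the logarithmic factors are necessary,
and whether the term with $\varepsilon^{-1/2}$ can be removed for the
exceptional values of $a/J$.

\end{document}
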